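\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\ent}{Ent}

\title{A short proof of the log-Sobolev inequality\\ for the $\varphi^4_2$ and $\varphi^4_3$ measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt and Dagallier proved that a bound on the susceptibility of the
$\varphi^4_2$ or $\varphi^4_3$ measure implies a log-Sobolev inequality that is uniform in the
lattice spacing and in the volume, and that at weak coupling the log-Sobolev constant is
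comparable to the mass term. We give a short proof of both statements.

The Ding--Song--Sun inequality controls the log-Sobolev constant by the integral of the
susceptibility over the bare mass. If this integral is parametrised by the mass that defines the
counterterms, each measure met at small scales is an exact rescaling of a weakly coupled model of
unit mass. One estimate for that model then suffices, and it follows from the skeleton
inequalities and Young's convolution inequality.
\end{abstract}

\section{The $\varphi^4_d$ measure and its log-Sobolev constant}

Throughout, $d\in\{2,3\}$ and $\Lambda=\Lambda_{\epsilon,L}=\epsilon\Z^d/L\Z^d$ is the discrete torus
with spacing $\epsilon>0$ and side length $L\in\{\epsilon,2\epsilon,\dots\}$.
We abbreviate $\epsilon^d\sum_{x\in\Lambda}$ by $\int_x$. The inner product $(f,g)$, the norms
$\|f\|_p$ and the convolution $f\star g$ all refer to this measure, and
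$\delta=\epsilon^{-d}{\bf 1}_{\{0\}}$. The lattice Laplacian is
$(\Delta\varphi)_x=\epsilon^{-2}\sum_{e\in\Z^d:|e|=1}(\varphi_{x+\epsilon e}-\varphi_x)$.
Given a coupling constant $\lambda>0$ and a bare mass $r\in\R$, consider the probability measure on $\R^\Lambda$
\begin{equation}\label{e:measure}
  \nu_r(d\varphi)\propto
  \exp\Big[-\frac12(\varphi,-\Delta\varphi)-\int_x\Big(\frac{\lambda}{4}\varphi_x^4+\frac r2\varphi_x^2\Big)\Big]\,d\varphi,
\end{equation}
with expectation $\avg{\cdot}_r$. When $r>0$ we also allow $\lambda=0$.
Its susceptibility is
\begin{equation}
  \chi(r)=\int_x\avg{\varphi_0\varphi_x}_r,
\end{equation}
and its log-Sobolev constant $\gamma(r)$ is the best $\gamma$ for which all $F\geq0$ satisfy
\begin{equation}\label{e:lsi}
  \ent_r(F):=\avg{F\log F}_r-\avg{F}_r\log\avg{F}_r
  \leq\frac2\gamma\,\big\langle\|\nabla\sqrt F\|_2^2\big\rangle_r,
  \qquad (\nabla F)_x=\epsilon^{-d}\frac{\partial F}{\partial\varphi_x}.
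\end{equation}

To obtain a continuum limit, $r$ must diverge as $\epsilon\to0$.
For $m>0$, define the Gaussian covariance and the counterterm
\begin{equation}\label{e:counterterm}
  C_m=(-\Delta+m^2)^{-1}\delta,
  \qquad
  a^\epsilon(\lambda,m^2)=-3\lambda C_m(0)+6\lambda^2\|C_m\|_3^3 .
\end{equation}
The regularised $\varphi^4_d$ measure with mass term $\mu\in\R$ and reference mass $m_*>0$ is $\nu_r$
with $r=\mu+a^\epsilon(\lambda,m_*^2)$. For this value of $r$ we write
$\chi^{\epsilon,L}(\lambda,\mu)=\chi(r)$ and $\gamma^{\epsilon,L}(\lambda,\mu)=\gamma(r)$.
The purpose of this note is to give a short proof of the following theorem of
Bauerschmidt and Dagallier \cite[Theorem~1.1]{BD}.

\begin{theorem}\label{thm:main}
Assume $L\geq1$. None of the constants below depends on $\epsilon$ or $L$.

(i) Fix the reference mass, for instance $m_*=1$.
For all $\lambda>0$, $\mu\in\R$ and $\bar\chi\in(0,\infty)$, there is
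$\bar\gamma(\lambda,\mu,\bar\chi)>0$ such that
\begin{equation}
  \chi^{\epsilon,L}(\lambda,\mu)\leq\bar\chi
  \quad\Longrightarrow\quad
  \gamma^{\epsilon,L}(\lambda,\mu)\geq\bar\gamma(\lambda,\mu,\bar\chi).
\end{equation}

(ii) Let $\mu>0$ and $m_*^2=\mu$. There are thresholds $\mu(d,\lambda),\lambda(d,\mu)>0$ such that,
whenever $\mu>\mu(d,\lambda)$ or $0\leq\lambda\leq\lambda(d,\mu)$,
\begin{equation}
  \mu/2\leq\gamma^{\epsilon,L}(\lambda,\mu)\leq2\mu.
\end{equation}
\end{theorem}

An explicit value of $\bar\gamma$ is given in \eqref{e:gammabar}. The hypothesis of (i) is also necessary.
Indeed, \eqref{e:lsi} implies the Poincar\'e inequality with the same constant \cite[Chapter~5]{BGL},
which for the function $L^{-d/2}\int_x\varphi_x$ reads
\begin{equation}\label{e:converse}
  \chi(r)\leq1/\gamma(r).
\end{equation}
Before \cite{BD}, spectral gaps in finite volume had been obtained from the stochastic dynamics
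\cite{TW,HS}. Theorem~\ref{thm:main} has since been used to study this dynamics in infinite volume
in the whole high temperature phase \cite{BDW,PW}.

The proof in \cite{BD} starts from the Polchinski equation criterion of \cite{BB}.
Together with the Ding--Song--Sun inequality \cite{DSS}, it reduces the theorem to a sharp bound on the
susceptibility at mass $\mu+1/t$ for small $t$, the counterterm being kept at $m_*$.
Most of the work \cite[Section~4 and Appendix~A]{BD} goes into this bound. The argument of
Brydges, Fr\"ohlich and Sokal \cite{BFS} is rerun with the dependence of every diagram on $t$ made explicit,
first in $L^1\cap L^\infty$ and then in $L^1$, and the result is iterated until the error is integrable in $t$.
We keep from \cite{BD} the plan of adding mass to the measure and controlling the outcome by correlation
inequalities. The scale-dependent analysis is removed by two observations.
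\begin{enumerate}
\item
The measure depends on $\mu$ and on the counterterm only through their sum $r$, so we are free to
parametrise large masses by $r=m^2+a^\epsilon(\lambda,m^2)$. The measure is then \emph{exactly} a rescaled
model of unit mass with coupling constant $\lambda m^{d-4}$. An error that is linear in this
coupling constant is automatically integrable over scales, and the change of counterterm appears
only as a Jacobian.
\item
Since the two-point function is nonnegative, its $L^1$ norm is the susceptibility.
At unit mass it is therefore enough to compare it with $C_1$ in supremum norm and at zero momentum.
The renormalised sunset diagram vanishes at zero momentum, so the $L^1$ estimate of this diagram,
the longest computation in \cite[Appendix~A]{BD}, is not needed.
\end{enumerate}

The tools themselves are known. In place of the Polchinski equation, Section~\ref{sec:criterion}
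uses Eldan's stochastic localisation \cite{Eldan} and the entropic stability argument of Chen and
Eldan \cite{CE}; see \cite{BBD} for a comparison of the two methods and \cite{Bizeul} for a related
application. The continuity argument in Section~\ref{sec:chi} is that of \cite{BFS}, where an estimate at unit
mass is obtained in a stronger norm. That large mass and small coupling are related by scaling is
classical; see, e.g., \cite[Section~1.2]{PW}.
We prove all of these steps, and also the skeleton inequalities, which \cite{BD} quotes.
Apart from textbook results, the only input is the inequality of \cite{DSS}, a statement about
general finite ferromagnets which is an input of \cite{BD} as well.

\section{Criterion in terms of the integrated susceptibility}
\label{sec:criterion}

In this section $\epsilon$, $L$ and $\lambda>0$ are arbitrary, and the counterterms play no role.

\begin{theorem}\label{thm:criterion}
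For all $r\in\R$ and $R>\max\{r,0\}$,
\begin{equation}
  \frac1{\gamma(r)}\leq\frac1R\exp\Big[\int_r^R\chi(s)\,ds\Big].
\end{equation}
\end{theorem}

For $h\in\R^\Lambda$, let $\nu_{r,h}$ be the probability measure proportional to $e^{(h,\varphi)}\nu_r$.
Its expectation, covariance and entropy are denoted by $\avg{\cdot}_{r,h}$, $\avg{\cdot\,;\cdot}_{r,h}$
and $\ent_{r,h}$. The next proposition collects the results about these measures that we quote.

\begin{proposition}\label{prop:inputs}
(a) \emph{(Griffiths inequalities \cite[Chapter~4]{GJ}.)}
Replace $r$ in \eqref{e:measure} by any site-dependent mass $(r_z)\in\R^\Lambda$.
Then $\avg{\varphi_x\varphi_y}$ is nonnegative and nonincreasing in each $r_z$.

(b) \emph{(FKG inequality \cite[Chapter~4]{GJ} and Ding--Song--Sun inequality
\cite[Corollary~1.3 and Remark~1.5]{DSS}.)}
For all $r\in\R$, $h\in\R^\Lambda$ and $x,y\in\Lambda$,
\begin{equation}\label{e:DSS}
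  0\leq\avg{\varphi_x;\varphi_y}_{r,h}\leq\avg{\varphi_x\varphi_y}_r .
\end{equation}

(c) \emph{(Bakry--\'Emery criterion \cite[Chapter~5]{BGL}.)}
If $r>0$, then for every $h$ the measure $\nu_{r,h}$ satisfies \eqref{e:lsi} with $\gamma=r$.
\end{proposition}

The upper bound in \eqref{e:DSS} is proved in \cite{DSS} for Ising spins and passes to $\varphi^4$ spins
by the approximation of \cite{SG}. Direct proofs for continuous spins can be found in \cite{ABBD,Ho}.

By a standard approximation, it is enough to prove \eqref{e:lsi} for smooth $F>0$ that are constant
outside a compact set, and we fix such an $F$.
The first step is the entropic stability estimate of \cite{CE}.

\begin{lemma}\label{lem:stability}
For all $s\in\R$ and $h\in\R^\Lambda$,
\begin{equation}
  \|\avg{F;\varphi}_{s,h}\|_2^2\leq2\chi(s)\,\avg{F}_{s,h}\ent_{s,h}(F).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may take $\avg{F}_{s,h}=1$. Set $\bar\varphi=\varphi-\avg{\varphi}_{s,h}$.
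The function $u\mapsto\log\avg{e^{(u,\bar\varphi)}}_{s,h}$ and its gradient vanish at $u=0$.
By \eqref{e:DSS}, its second derivative at $u$ in a direction $v$ is
\begin{equation}
  \int_x\int_y v_xv_y\avg{\varphi_x;\varphi_y}_{s,h+u}
  \leq\int_x\int_y\frac{v_x^2+v_y^2}{2}\avg{\varphi_x\varphi_y}_s=\chi(s)\|v\|_2^2 .
\end{equation}
The entropy inequality $\avg{FG}\leq\ent(F)+\log\avg{e^G}$ with $G=(u,\bar\varphi)$ thus gives
\begin{equation}
  (u,\avg{F;\varphi}_{s,h})\leq\ent_{s,h}(F)+\tfrac12\chi(s)\|u\|_2^2 .
\end{equation}
Now choose $u=\avg{F;\varphi}_{s,h}/\chi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $(B_t)$ be a standard Brownian motion in $\R^\Lambda$ for the inner product $(\cdot,\cdot)$,
with expectation $\E$, and set
\begin{equation}
  A_t(\varphi)=e^{(B_t,\varphi)-\frac t2\|\varphi\|_2^2},
  \qquad z_t=\avg{A_t}_r,\qquad f_t=\avg{FA_t}_r .
\end{equation}
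The random probability measure $A_t\nu_r/z_t$ equals $\nu_{r+t,B_t}$, and we indicate it by the
subscript $(t)$. Since $\E A_t(\varphi)=1$ for each $\varphi$, we have
$\E[z_t\avg{G}_{(t)}]=\avg{G}_r$ for all bounded $G$. Hence
\begin{equation}
  H(t):=\E\big[z_t\ent_{(t)}(F)\big]=\avg{F\log F}_r-\E\big[f_t\log(f_t/z_t)\big].
\end{equation}
From $dA_t=A_t\,(\varphi,dB_t)$ we get
$df_t=z_t(\avg{F\varphi}_{(t)},dB_t)$ and $dz_t=z_t(\avg{\varphi}_{(t)},dB_t)$.
By It\^o's formula and Lemma~\ref{lem:stability}, the drift of $f_t\log(f_t/z_t)$ is
\begin{equation}
  \frac{f_t}{2}\Big\|\frac{\avg{F\varphi}_{(t)}}{\avg{F}_{(t)}}-\avg{\varphi}_{(t)}\Big\|_2^2
  =z_t\frac{\|\avg{F;\varphi}_{(t)}\|_2^2}{2\avg{F}_{(t)}}
  \leq\chi(r+t)\,z_t\ent_{(t)}(F).
\end{equation}
The stochastic integral in It\^o's formula has mean zero. Indeed, $f_t/z_t$ stays between $\min F$ and $\max F$,
so its integrand is bounded by a constant times $\avg{\|\varphi\|_2A_t}_r$, whose second moment is at most
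$\avg{\|\varphi\|_2^2e^{t\|\varphi\|_2^2}}_r<\infty$.
Therefore $H'(t)\geq-\chi(r+t)H(t)$ for almost every $t$, and
\begin{equation}
  \ent_r(F)=H(0)\leq H(R-r)\exp\Big[\int_r^R\chi(s)\,ds\Big].
\end{equation}
At time $t=R-r$ the mass is $R>0$, so Proposition~\ref{prop:inputs}~(c) applies and yields
\begin{equation}
  H(t)\leq\frac2R\,\E\Big[z_t\big\langle\|\nabla\sqrt F\|_2^2\big\rangle_{(t)}\Big]
  =\frac2R\big\langle\|\nabla\sqrt F\|_2^2\big\rangle_r .
\end{equation}
The last two displays prove the theorem.
\end{proof}

\begin{remark}
For $r<1$, the choice $R=1$ and the monotonicity of $\chi$ give $\gamma(r)\geq e^{-(1-r)\chi(r)}$.
This already covers the lattice model at fixed $\epsilon$, cf.\ \cite[Section~3]{BD}.
In the continuum limit $r\to-\infty$, and one needs to know how fast $\chi$ decays.
\end{remark}

\section{Bound on the susceptibility at weak coupling}
\label{sec:chi}

\subsection{Statement and reduction to unit mass}

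For $m>0$, define the bare mass and the dimensionless coupling constant at scale $m$ by
\begin{equation}
  \rho(m)=m^2+a^\epsilon(\lambda,m^2),\qquad g_m=\lambda m^{d-4}.
\end{equation}

\begin{proposition}\label{prop:chi}
For each $\ell>0$ there is a constant $K=K(\ell)$ such that, for all $\epsilon,L,\lambda,m$ with $mL\geq\ell$,
\begin{equation}\label{e:jacobian}
  \rho'(m)\leq2m(1+Kg_m),
\end{equation}
and, if moreover $Kg_m\leq1$,
\begin{equation}\label{e:chi}
  \big|m^2\chi(\rho(m))-1\big|\leq Kg_m .
\end{equation}
\end{proposition}

To reduce this to $m=1$, define a field on $\Lambda_{m\epsilon,mL}$ by
$\tilde\varphi_{mx}=m^{-(d-2)/2}\varphi_x$. If $\varphi$ has the law \eqref{e:measure} with parameters
$(\lambda,r)$, then $\tilde\varphi$ has the law \eqref{e:measure} with parameters $(g_m,r/m^2)$,
and its susceptibility is $m^2\chi(r)$. Writing $\tilde C$ for the Gaussian covariance of mass $1$ on
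the new torus, we have $C_m(x)=m^{d-2}\tilde C(mx)$, and so
\begin{equation}\label{e:scaling}
  \frac{\rho(m)}{m^2}=1-3g_m\tilde C(0)+6g_m^2\|\tilde C\|_3^3=1+a^{m\epsilon}(g_m,1).
\end{equation}
Thus \eqref{e:chi} is the statement for $m=1$ with $(\epsilon,L,\lambda)$ replaced by $(m\epsilon,mL,g_m)$.
Moreover $C_m\geq 0$ and $\partial_mC_m=-2m\,C_m\star C_m$. The last term in \eqref{e:counterterm} therefore
decreases with $m$, and
\begin{equation}\label{e:rhoprime}
  \rho'(m)\leq2m\big(1+3\lambda\|C_m\|_2^2\big)=2m\big(1+3g_m\|\tilde C\|_2^2\big).
\end{equation}

In the rest of this section $m=1$, $L\geq\ell$, and $\epsilon>0$ is arbitrary (not necessarily small).
We write $C=C_1$, and $c$ stands for constants that depend only on $\ell$.

\subsection{Skeleton inequalities and Gaussian bounds}

The following inequalities are due to Brydges, Fr\"ohlich and Sokal \cite{BFSskel,BFS}.
Their derivation is recalled in Appendix~\ref{app:skeleton}.

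\begin{proposition}\label{prop:skeleton}
Let $\lambda>0$ and $r\in\R$, and set $S(x)=\avg{\varphi_0\varphi_x}_r$ and $Q=S\cdot(S^2\star S^2)$. Then
\begin{equation}\label{e:skeleton}
  \avg{\varphi_0^3\varphi_x}_r=3S(0)S(x)-6\lambda(S^3\star S)(x)+T(x),
  \qquad 0\leq T\leq54\lambda^2\,Q\star S .
\end{equation}
\end{proposition}

Besides $C\geq0$ and $\int_xC(x)=1$, we need only the next lemma about the Gaussian covariance.
It is proved in Appendix~\ref{app:gaussian}.

\begin{lemma}\label{lem:gaussian}
Let $\psi=C^3-\|C\|_3^3\,\delta$. Then $\|C\|_2+\|C\|_{5/2}+\|C\star\psi\|_2\leq c$.
\end{lemma}

\subsection{Estimate at unit mass}

Take $r=\rho(1)=1-3\lambda C(0)+6\lambda^2\|C\|_3^3$, let $S$ and $\chi=\|S\|_1$ be the two-point
function and the susceptibility of $\nu_r$, and set
\begin{equation}
  X(\lambda)=\|S-C\|_\infty+|\chi-1| .
\end{equation}

\begin{lemma}\label{lem:bootstrap}
There is $c_0=c_0(\ell)$ such that, if $0<\lambda\leq1$ and $X(\lambda)\leq1$, then $X(\lambda)\leq c_0\lambda$.
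\end{lemma}

\begin{proof}
The assumption gives $\|S\|_1\leq2$, hence $\|S-C\|_1\leq3$, and $\|S-C\|_\infty\leq1$.
Therefore $\|S-C\|_p\leq3$ for every $p\geq1$, and $\|S\|_2+\|S\|_{5/2}\leq c$ by Lemma~\ref{lem:gaussian}.
By the inequalities of H\"older and Young,
\begin{equation}\label{e:diagrams}
\begin{gathered}
  \|S^3-C^3\|_1\leq\|S-C\|_\infty\|S+C\|_2^2\leq c,\\
  \|Q\|_1\leq\|S\|_{5/2}\|S^2\star S^2\|_{5/3}\leq\|S\|_{5/2}\|S^2\|_{5/4}^2=\|S\|_{5/2}^5\leq c .
\end{gathered}
\end{equation}

Integration by parts in $\varphi_0$ gives the Schwinger--Dyson equation
\begin{equation}
  (-\Delta+r)S(x)+\lambda\avg{\varphi_0^3\varphi_x}_r=\delta(x).
\end{equation}
Substitute \eqref{e:skeleton} and the value of $r$, and convolve with $C$. The result is
\begin{equation}\label{e:dyson}
  S-C=6\lambda^2\,C\star\psi\star S+C\star J,
\end{equation}
where
\begin{equation}
  J=-3\lambda\big(S(0)-C(0)\big)S+6\lambda^2(S^3-C^3)\star S-\lambda T .
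\end{equation}
By \eqref{e:skeleton} and \eqref{e:diagrams},
\begin{equation}
  \|J\|_p\leq\big(3\lambda+6\lambda^2\|S^3-C^3\|_1+54\lambda^3\|Q\|_1\big)\|S\|_p\leq c\lambda
  \qquad(p=1,2).
\end{equation}
Since $\int_x\psi(x)=0$ and $\int_xC(x)=1$, integrating \eqref{e:dyson} over $\Lambda$ gives
$|\chi-1|\leq\|J\|_1\leq c\lambda$. Applying the Cauchy--Schwarz inequality to \eqref{e:dyson} gives
\begin{equation}
  \|S-C\|_\infty\leq6\lambda^2\|C\star\psi\|_2\|S\|_2+\|C\|_2\|J\|_2\leq c\lambda .
\end{equation}
The sum of these two bounds is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
By \eqref{e:rhoprime} and Lemma~\ref{lem:gaussian}, the bound \eqref{e:jacobian} holds for
$K$ large enough, and we may also require $K\geq\max\{1,2c_0\}$.
For fixed $\epsilon$ and $L$, the function $X$ is continuous on $[0,\infty)$ by dominated convergence,
and $X(0)=0$. By Lemma~\ref{lem:bootstrap}, it takes no value in $(\frac12,1]$ on the interval $[0,1/K]$.
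Hence $X\leq\frac12$ on this interval, and the lemma gives $|\chi-1|\leq X(\lambda)\leq K\lambda$ there.
This is \eqref{e:chi} for $m=1$, and the general case follows by \eqref{e:scaling}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $\lambda>0$ and $K=K(\min\{1,m_*\})$. As $L\geq1$, Proposition~\ref{prop:chi} applies with this
constant to every $m\geq m_*$. Both parts of the theorem come from the following bound.

\begin{proposition}\label{prop:final}
If $M\geq m_*$ and $Kg_M\leq1$, then for every $r\in\R$,
\begin{equation}\label{e:final}
  \gamma(r)\geq M^2\exp\Big[-6Kg_M-\chi(r)\big(\rho(M)-r\big)_+\Big].
\end{equation}
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:criterion} with $R=\rho(N)$ and let $N\to\infty$ at fixed $\epsilon$ and $L$.
Since $0\leq C_N\leq\epsilon^{-d}\|C_N\|_1=\epsilon^{-d}N^{-2}$, we have $\rho(N)/N^2\to1$.
Split the integral at $\rho(M)$. Because $\chi$ is nonnegative and nonincreasing,
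\begin{equation}
  \int_r^{\rho(M)}\chi(s)\,ds\leq\chi(r)\big(\rho(M)-r\big)_+ .
\end{equation}
In the remaining part substitute $s=\rho(m)$, which does not require $\rho$ to be monotone.
For $m\geq M$ we have $Kg_m\leq1$, so Proposition~\ref{prop:chi} gives
\begin{equation}
  \int_{\rho(M)}^{\rho(N)}\chi(s)\,ds
  \leq2\int_M^N(1+Kg_m)^2\,\frac{dm}{m}
  \leq2\int_M^N(1+3Kg_m)\,\frac{dm}{m}
  \leq\log\frac{N^2}{M^2}+6Kg_M .
\end{equation}
In the limit, the factor $N^2$ cancels the factor $1/R$ in Theorem~\ref{thm:criterion}, and \eqref{e:final} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Here $r=\rho(m_*)+\mu-m_*^2$. Take $M=\max\{m_*,(K\lambda)^{1/(4-d)}\}$, so that $Kg_M\leq1$.
By \eqref{e:jacobian}, $\rho(M)-\rho(m_*)\leq(1+Kg_{m_*})(M^2-m_*^2)$, and hence
$\rho(M)-r\leq(1+Kg_{m_*})M^2-\mu$. If $\chi(r)\leq\bar\chi$, then \eqref{e:final} shows that $\gamma(r)$ is at least
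\begin{equation}\label{e:gammabar}
  \bar\gamma(\lambda,\mu,\bar\chi)=M^2\exp\Big[-6-\bar\chi\big((1+Kg_{m_*})M^2-\mu\big)_+\Big],
\end{equation}
which involves neither $\epsilon$ nor $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
If $\lambda=0$, then $\chi(r)=1/\mu$, and $\gamma(r)=\mu$ by Proposition~\ref{prop:inputs}~(c) and \eqref{e:converse}.
Let $\lambda>0$. Now $m_*=\sqrt\mu$ and $r=\rho(m_*)$. Set
\begin{equation}
  \mu(d,\lambda)=\max\big\{1,(10K(1)\lambda)^2\big\},
  \qquad
  \lambda(d,\mu)=\frac{\mu^{(4-d)/2}}{10K(\min\{1,\sqrt\mu\})}.
\end{equation}
Under either hypothesis, $g=\lambda\mu^{(d-4)/2}$ satisfies $Kg\leq1/10$.
We use \eqref{e:final} with $M=m_*$ for the lower bound, and \eqref{e:converse} and \eqref{e:chi} for the upper bound:
\begin{equation}
  \frac\mu2\leq\mu e^{-6Kg}\leq\gamma(r)\leq\frac1{\chi(r)}\leq\frac{\mu}{1-Kg}\leq2\mu .
\end{equation}
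This completes the proof of the theorem.
\end{proof}

\appendix
\section{Bounds on the Gaussian covariance}
\label{app:gaussian}

\begin{proof}[Proof of Lemma~\ref{lem:gaussian}]
Identify $\Lambda$ with a subset of $(-L/2,L/2]^d$, and let
$\Lambda^*=\frac{2\pi}{L}\Z^d\cap(-\frac\pi\epsilon,\frac\pi\epsilon]^d$.
For $k\in\Lambda^*$, the Fourier multiplier of $-\Delta$ is
$\theta(k)=4\epsilon^{-2}\sum_i\sin^2(\epsilon k_i/2)\geq4|k|^2/\pi^2$.
We have $C=\int_0^\infty e^{-t}p_t\,dt$, where $p_t=e^{t\Delta}\delta$ is a probability density satisfying
\begin{equation}
  \|p_t\|_\infty\leq\Big(\frac1L\sum_{n\in\Z}e^{-16tn^2/L^2}\Big)^d
  \leq\Big(\frac1L+\frac1{\sqrt t}\Big)^d\leq c(1+t^{-3/2}),
  \qquad
  \int_x|x|^2p_t(x)\leq2dt .
\end{equation}
The second bound holds because $2dt$ is the mean square displacement of the walk with generator $\Delta$ on $\epsilon\Z^d$.
By Minkowski's inequality and $\|p_t\|_{5/2}\leq\|p_t\|_\infty^{3/5}$,
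\begin{equation}
  \|C\|_{5/2}\leq c\int_0^\infty e^{-t}(1+t^{-9/10})\,dt\leq c,
\end{equation}
and $\|C\|_2\leq c$ follows by interpolation with $\|C\|_1=1$.
Likewise, Jensen's inequality gives $\int_x|x|^{1/4}p_t(x)^3\leq\|p_t\|_\infty^2(2dt)^{1/8}$, so that
\begin{equation}
  \Big(\int_x|x|^{1/4}C(x)^3\Big)^{1/3}\leq c\int_0^\infty e^{-t}(1+t^{-1})\,t^{1/24}\,dt\leq c .
\end{equation}
As $C$ is even and $1-\cos u\leq2|u|^{1/4}$, we obtain
$|\hat\psi(k)|=\int_xC(x)^3(1-\cos(k\cdot x))\leq c|k|^{1/4}$. By Plancherel's identity,
\begin{equation}
  \|C\star\psi\|_2^2=\frac1{L^d}\sum_{k\in\Lambda^*}\frac{|\hat\psi(k)|^2}{(1+\theta(k))^2}
  \leq\frac c{L^d}\sum_{k\in\frac{2\pi}{L}\Z^d}(1+|k|)^{-7/2}\leq c,
\end{equation}
where the last step uses $d<7/2$ and $L\geq\ell$.
\end{proof}

\section{Derivation of the skeleton inequalities}
\label{app:skeleton}

We prove Proposition~\ref{prop:skeleton} by the method of \cite{BFSskel}, starting from the random walk
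representation of \cite{BFSp}. This appendix contains nothing new.
Up to and including \eqref{e:tree}, the mass $r$ is allowed to depend on the site.

\subsection{Random walk representation}

For $\tau\in[0,\infty)^\Lambda$, multiply $\nu_r$ by
$\exp[-\int_z(\lambda\tau_z\varphi_z^2+\lambda\tau_z^2+r\tau_z)]$.
Call the total mass $Z(\tau)$ and the normalised expectation $\avg{\cdot}^\tau$.
This is the model with mass $r+2\lambda\tau_z$. Let $S^\tau_{xy}=\avg{\varphi_x\varphi_y}^\tau$ and
\begin{equation}
  U^\tau_{xuvw}=\avg{\varphi_x\varphi_u\varphi_v\varphi_w}^\tau
  -S^\tau_{xu}S^\tau_{vw}-S^\tau_{xv}S^\tau_{uw}-S^\tau_{xw}S^\tau_{uv},
\end{equation}
and drop the superscript when $\tau=0$. By Proposition~\ref{prop:inputs}~(a), $0\leq S^\tau\leq S$.

Let $(\omega_t)$ be the walk on $\Lambda$ with generator $\Delta$, and let
$\mathcal T_t(z)=\int_0^t\delta(\omega_s-z)\,ds$ be its local time. Define measures on $[0,\infty)^\Lambda$ by
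\begin{equation}
  \int G\,dP_{xy}=\int_0^\infty\E_x\big[\delta(\omega_t-y)G(\mathcal T_t)\big]\,dt,
  \qquad W_{xy}(d\tau)=Z(\tau)P_{xy}(d\tau).
\end{equation}
Given a polynomial $F$, put $f(x,\tau)=Z(\tau)\avg{\varphi_xF}^\tau$. Integration by parts in $\varphi_x$ shows that
\begin{equation}
  -\Big(\Delta_x+\epsilon^{-d}\frac{\partial}{\partial\tau_x}\Big)f(x,\tau)=Z(\tau)\avg{(\nabla F)_x}^\tau .
\end{equation}
The operator in brackets generates the process $(\omega_t,\sigma+\mathcal T_t)$, for any $\sigma\in[0,\infty)^\Lambda$.
Both $f$ and the right-hand side are bounded by a constant times $\exp[-\int_z(\lambda\tau_z^2+r\tau_z)]$.
Since $\int_z\mathcal T_t(z)=t$, they decay faster than exponentially along the process, and Dynkin's formula gives
\begin{equation}\label{e:rw}
  Z(\sigma)\avg{\varphi_xF}^\sigma=\int_y\int Z(\sigma+\tau)\avg{(\nabla F)_y}^{\sigma+\tau}\,P_{xy}(d\tau).
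\end{equation}
For $F=\varphi_y$ this reads $Z(\sigma)S^\sigma_{xy}=\int Z(\sigma+\tau)P_{xy}(d\tau)$; in particular $W_{xy}$ has mass $S_{xy}$.
By the Markov property, $\tau_zP_{xy}$ is the convolution of measures $P_{xz}*P_{zy}$, and
$\tau_z\tau_wP_{xy}=P_{xz}*P_{zw}*P_{wy}+P_{xw}*P_{wz}*P_{zy}$. Consequently
\begin{gather}
  \int\tau_z\,dW_{xy}=\int S^\tau_{zy}\,dW_{xz}\leq S_{xz}S_{zy},\label{e:split1}\\
  \int\tau_z\tau_w\,dW_{xy}\leq S_{xz}S_{zw}S_{wy}+S_{xw}S_{wz}S_{zy}.\label{e:split2}
\end{gather}

\subsection{Proof of Proposition~\ref{prop:skeleton}}

We alternate between two identities. The first is \eqref{e:rw} with $F=\varphi_u\varphi_v\varphi_w$ and $\sigma=0$:
\begin{equation}\label{e:ursell}
  -U_{xuvw}=\int(S_{vw}-S^\tau_{vw})\,dW_{xu}+\int(S_{uw}-S^\tau_{uw})\,dW_{xv}+\int(S_{uv}-S^\tau_{uv})\,dW_{xw}.
\end{equation}
The second comes from differentiating $S^{\alpha\tau}$ in $\alpha$:
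\begin{equation}\label{e:interpolation}
  S_{vw}-S^\tau_{vw}=\lambda\int_0^1d\alpha\int_z\tau_z\big(2S^{\alpha\tau}_{vz}S^{\alpha\tau}_{wz}+U^{\alpha\tau}_{vwzz}\big).
\end{equation}
By \eqref{e:ursell}, $U\leq0$. As the mass may depend on the site, also $U^{\alpha\tau}\leq0$, and \eqref{e:interpolation} yields
\begin{equation}\label{e:firstorder}
  S_{vw}-S^\tau_{vw}\leq2\lambda\int_z\tau_zS_{vz}S_{wz}.
\end{equation}
Inserting this in \eqref{e:ursell} and using \eqref{e:split1},
\begin{equation}\label{e:tree}
  -U_{xuvw}\leq6\lambda\int_zS_{xz}S_{uz}S_{vz}S_{wz}.
\end{equation}
The same right-hand side bounds $-U^\tau_{xuvw}$, because $S^\tau\leq S$.

From now on $r$ is constant, so $S_{xy}=S(x-y)$ and $T(x)=U_{x000}+6\lambda(S^3\star S)(x)$.
The bound $T\geq0$ is a special case of \eqref{e:tree}. For the upper bound, \eqref{e:firstorder} gives
\begin{equation}
  (S^{\alpha\tau}_{0z})^2\geq S(z)^2-2S(z)\big(S(z)-S^{\alpha\tau}_{0z}\big)
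  \geq S(z)^2-4\alpha\lambda S(z)\int_w\tau_wS(w)S(z-w).
\end{equation}
Using this and \eqref{e:tree} in \eqref{e:interpolation},
\begin{equation}\label{e:secondorder}
\begin{split}
  S(0)-S^\tau_{00}\geq2\lambda\int_z\tau_zS(z)^2
  &-4\lambda^2\int_z\int_w\tau_z\tau_wS(z)S(w)S(z-w)\\
  &-6\lambda^2\int_z\tau_z(S^2\star S^2)(z).
\end{split}
\end{equation}
We integrate against $W_{x0}$. By \eqref{e:split2} and \eqref{e:split1}, the last two terms contribute at least
$-8\lambda^2(Q\star S)(x)$ and $-6\lambda^2(Q\star S)(x)$. For the first term, \eqref{e:split1} and \eqref{e:firstorder} give
\begin{equation}
  \int\tau_z\,dW_{x0}=\int S^\tau_{z0}\,dW_{xz}
  \geq S(x-z)S(z)-2\lambda\int_wS(x-w)S(w-z)^2S(w),
\end{equation}
so it contributes at least $2\lambda(S^3\star S)(x)-4\lambda^2(Q\star S)(x)$. By \eqref{e:ursell},
\begin{equation}
  -U_{x000}=3\int\big(S(0)-S^\tau_{00}\big)\,dW_{x0}\geq6\lambda(S^3\star S)(x)-54\lambda^2(Q\star S)(x),
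\end{equation}
which is the upper bound on $T$. \qed

\end{document}
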